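\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Leb}{\mathrm{Leb}}

\title[A nowhere dense set with a Riesz basis]{A nowhere dense set with a Riesz basis of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded nowhere dense subset of $\R^4$, of positive measure, which has a Riesz basis of exponentials. Thus such a basis does not force a set to multi-tile, or to be equidecomposable with a cube. Equidecomposability fails already for an open subset of the line. We also show that every Jordan measurable set in dimension two or more, the disk for instance, acquires a Riesz basis of exponentials when a suitable lattice tile is added to it.
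\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^d$ be bounded and of positive measure. One would like to expand the functions of $L^2(S)$ in a system of exponentials
\[
E(\Lambda)=\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\},\qquad\Lambda\subset\R^d .
\]
When $S$ tiles the space along a lattice, the dual lattice provides an orthogonal basis \cite{F74}. Most sets have no orthogonal basis of exponentials, and the usual substitute is the following.

\begin{defn*}
The system $E(\Lambda)$ is a Riesz basis for $L^2(S)$ if the map $(c_\lambda)\mapsto\sum c_\lambda e^{2\pi i\lambda\cdot x}$ is an isomorphism of $\ell^2(\Lambda)$ onto $L^2(S)$. Equivalently, $F\mapsto\widehat F|_\Lambda$ is an isomorphism of $L^2(S)$ onto $\ell^2(\Lambda)$.
\end{defn*}

What does the existence of such a basis say about the shape of $S$? Bases have been constructed for finite unions of intervals and of boxes \cite{KN15,KN16}, for lattice multi-tiles \cite{GL14,K15}, for bounded remainder sets \cite{GL18} and for zonotopes \cite{DL22}. These sets have one feature in common. Each is \emph{equidecomposable} with a cube: up to null sets, it can be cut into finitely many pieces which are reassembled into a cube by translations. The same holds for every polytope with an orthogonal basis of exponentials \cite{LL21}.

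The first set with no Riesz basis of exponentials was found by Kozma, Nitzan and Olevski\u\i{} \cite{KNO}; see \cite{Lee} for a generalisation. Ortega-Cerd\`a \cite{OC} and Wan \cite{W} then settled the disk and the triangle, and Chen and Zheng \cite{CZ} showed that a convex body with such a basis is a symmetric polytope with symmetric facets. In each case the obstruction is a part of the boundary which cannot be matched by translations with another part. Chen and Zheng proved also that if $S$ has a basis, then the parts of its essential boundary inside and outside $S$ have comparable measure. This rules out every compact nowhere dense set.

All of this suggests a Riesz basis version of Fuglede's conjecture, namely that a set with a basis is a rearranged cube. We show that nothing of the kind is true. Our main result, Theorem \ref{thm:main}, is that for $d\ge4$ there is a bounded \emph{nowhere dense} set in $\R^d$ with a Riesz basis of exponentials. Finitely many copies of such a set cannot cover a ball, even up to a null set. So it does not multi-tile, and it is not equidecomposable with a cube, whatever pieces and rigid motions are allowed. By the result of Chen and Zheng, it cannot be taken closed.

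We do not know whether nowhere dense examples exist for $d\le3$. On the line we obtain a weaker statement: there is a bounded open set, with boundary of measure zero, which has a basis and is not equidecomposable with an interval (Theorem \ref{thm:line}). Finally, for $d\ge2$ every Jordan measurable set is the difference of two sets with Riesz bases, the smaller one being a lattice tile (Theorem \ref{thm:tile}). Hence an additive set function which is defined on all bounded measurable sets, and vanishes on those with a basis, must vanish on the disk and on the triangle as well.

\section{Preliminaries}

We begin with three known theorems. The first is the solution of the Kadison--Singer problem \cite[Corollary 1.5]{MSS}, in its standard extension, by compactness, to countable families.

\begin{thm*}[Marcus, Spielman and Srivastava]
Let $u_k$ be vectors in a Hilbert space with $\sum u_ku_k^*=I$ and $\|u_k\|^2\le\delta$. For every $r$ the indices can be split into $r$ classes so that the sum of $u_ku_k^*$ over each class has norm at most $(r^{-1/2}+\delta^{1/2})^2$.
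\end{thm*}

The second is relative property (T); see \cite[\S4.2]{BHV}.

\begin{thm*}[Kazhdan, Margulis]
Fix a finite generating set of $SL_2(\Z)\ltimes\Z^2$. For every $\varepsilon>0$ there is a $\delta>0$ such that, in any unitary representation, a unit vector moved by at most $\delta$ by each generator is within $\varepsilon$ of a $\Z^2$-invariant vector.
\end{thm*}

The third is \cite[Corollary 3.4]{BKS}, which extends a result of Marks and Unger \cite{MU}. A graphing is a measure preserving Borel graph on a standard probability space. An $f$-flow is an antisymmetric function on its edges whose total outflow at each vertex $x$ is $f(x)$.

\begin{thm*}[Bowen, Kun and Sabok]
Let $f$ be a bounded measurable integer valued function on a locally finite, one-ended, hyperfinite graphing. If there is a bounded real $f$-flow, then there is a bounded measurable integer valued $f$-flow.
\end{thm*}

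We write $e(x)=e^{2\pi ix}$ and identify $\T^d$ with the cube $Q=[0,1)^d$. A \emph{multiplier} is an operator on $L^2(\T^d)$ which multiplies the Fourier coefficients by a bounded sequence. It is \emph{unimodular} if this sequence has modulus $1$. A bounded function on $\T^d$ is identified with the operator of multiplication by it. Let $\cA_d$ be the norm closed algebra generated by these two kinds of operators. Constants $C$ may change from line to line.

We apply the first theorem to exponentials, as was done in \cite{NOU}.

\begin{lem}\label{lem:KS}
For every measurable $B\subset\T$ and every $r\ge2$ there is a unimodular multiplier $V$ such that $\|\one_BV^s\one_B\|\le3r^2|B|^{1/2}$ for $0<|s|<r$.
\end{lem}

\begin{proof}
Split the vectors $u_k=e(kx)\in L^2(B)$, $k\in\Z$, into $r$ classes as above, and let $P_j$ be the projection of $L^2(\T)$ on the frequencies in the $j$th class. The operators $T_j=\one_BP_j\one_B$ on $L^2(B)$ add up to the identity, and each is at most $1/r+3|B|^{1/2}$. Hence $\|T_j-1/r\|\le3r|B|^{1/2}$. For $V=\sum e(j/r)P_j$ we get $\one_BV^s\one_B=\sum e(js/r)(T_j-1/r)$.
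\end{proof}

Call a finite or infinite sequence $v_j\in\Z^d$ \emph{$L$-lacunary}, where $L\ge2$, if $|v_1|\ge L$ and $|v_{j+1}|\ge L|v_j|$. It is classical that for such a sequence and any numbers $z_j$ of modulus $1$ there is a $\delta\in\R^d$ with
\begin{equation}\label{eq:lac}
|\delta|\le2/L,\qquad|e(\delta\cdot v_j)-z_j|\le4\pi/L\quad\text{for all }j .
\end{equation}
Indeed, take $\delta=\sum\delta_j$, where $|\delta_j|\le1/|v_j|$ and $e((\delta_1+\dots+\delta_j)\cdot v_j)=z_j$.

Call a list of measurable sets $H_1,\dots,H_p\subset Q$ \emph{admissible} if, for some $R$, there is an $R\times p$ matrix $Z$ of unimodular multipliers which maps $\bigoplus L^2(H_j)$ isomorphically onto $L^2(\T^d)^R$. All our bases come from the next lemma.

\begin{lem}\label{lem:far}
If $H_1,\dots,H_p$ is admissible and $L$ is large enough, then $S=\bigcup(H_j+v_j)$ has a Riesz basis of exponentials for every $L$-lacunary sequence $v_1,\dots,v_p$.
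\end{lem}

\begin{proof}
For $k\in\Z^d$ and $r\le R$ let $\delta=\delta_{k,r}$ be given by \eqref{eq:lac} with $z_j=Z_{rj}(k)$. Write $F\in L^2(S)$ as $\sum f_j(x-v_j)$ with $f=(f_j)\in\bigoplus L^2(H_j)$. Then
\[
\widehat F(k-\delta)=\sum_je(\delta\cdot v_j)\int_Qf_j(x)e(\delta\cdot x)e(-k\cdot x)\,dx .
\]
Expand $e(\delta\cdot x)$ in monomials and use Parseval's identity for each of them. This shows that the array $\widehat F(k-\delta_{k,r})$ differs from the array of Fourier coefficients of $Zf$ by at most $C\|F\|/L$ in $\ell^2$, where $C=C(d,p,R)$. So for large $L$ the map $F\mapsto(\widehat F(k-\delta_{k,r}))$ is an isomorphism onto $\ell^2$.
\end{proof}

The next lemma replaces general elements of $\cA_d$ by unimodular multipliers, at the price of more sets. Its first step is the familiar linearisation trick of Higman.

\begin{lem}\label{lem:lin}
Suppose that a matrix $W$ over $\cA_d$ maps $\cG=\bigoplus_{i\le n}L^2(X_i)$ isomorphically onto $L^2(\T^d)^{n'}$.
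\begin{enumerate}
\item[(a)] There are finitely many finite measurable partitions of $Q$ whose cells, together with $X_1,\dots,X_n$, form an admissible list.
\item[(b)] There is an admissible list, with matrix $Z$ and with $R$ divisible by $n'$, and there are matrices of multipliers $\Theta,\Gamma$, such that $\Theta Z^{-1}\Gamma$ maps $\cG$ isomorphically onto $L^2(\T^d)^{n'}$.
\end{enumerate}
\end{lem}

\begin{proof}
After a small perturbation, each entry of $W$ is a finite sum of products $a_0w_1a_1\cdots w_ra_r$, where $r\ge1$, the $a_l$ are multipliers and the $w_l$ are simple functions. To compute such a product on a function $g_i$, introduce unknowns $v_1,\dots,v_r\in L^2(\T^d)$, solve the triangular system
\[
v_r=a_rg_i,\qquad v_l-a_lw_{l+1}v_{l+1}=0\quad(1\le l<r),
\]
and read off $a_0w_1v_1$. Now replace $v_l$ by its restrictions to the level sets of $w_l$. Both $v_l$ and $w_lv_l$ are combinations of these new unknowns with constant coefficients. Doing this for all the products we get
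\[
W=\Theta A^{-1}\Gamma ,
\]
where $\Theta,A,\Gamma$ are matrices of multipliers, $A$ is an isomorphism of $\cH=\bigoplus L^2(H_j)$ onto $L^2(\T^d)^R$, and the $H_j$ are the cells of $R$ partitions of $Q$. By adding idle unknowns we make $R$ divisible by $n'$.

Normalise $A$ so that its entries are at most $1$ in modulus. Then $A=\frac12(Z^++Z^-)$, where $Z^\pm$ have unimodular entries. Let $F=(e(rs/R))_{r,s\le R}$ and let
\[
Z=\begin{pmatrix}Z^+&F\\Z^-&-F\end{pmatrix}\quad\text{act on}\quad\cH\oplus L^2(Q)^R .
\]
Half the sum of the two block rows is $(A,0)$, and half their difference is $(*,F)$. Hence $Z$ is an isomorphism, and $A^{-1}h$ is the first component of $Z^{-1}(h,h)$. This proves (b). For (a), apply the same step to the map $(v,g)\mapsto(Av-\Gamma g,\Theta v)$, which is an isomorphism of $\cH\oplus\cG$ onto $L^2(\T^d)^{R+n'}$.
\end{proof}

Note that if $W$ needs no perturbation, then each cell in (a) is $Q$ itself or a level set of a function which occurs in $W$.

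For projections $p,q$ in matrix algebras over $\cA_d$, write $p\sim q$ if $W^*W=p$ and $WW^*=q$ for some matrix $W$ over $\cA_d$. Such a $W$ maps the range of $p$ isomorphically onto the range of $q$. Let $p^{\oplus N}$ be the direct sum of $N$ copies of $p$, and write $p\approx q$ if $p\oplus1^{\oplus N}\sim q\oplus1^{\oplus N}$ for some $N$. Both are equivalence relations which respect direct sums. If $\sum\one_{X_i}=\sum\one_{Y_j}$ a.e., then $\bigoplus\one_{X_i}\sim\bigoplus\one_{Y_j}$, by means of a measurable family of partial permutation matrices.

\section{Proofs}

We start with the example on the line. It is not needed later, but it displays the main device in its simplest form: an operator $U^*wU$, made of one multiplier and one function, can carry out infinitely many different translations. The obstruction to equidecomposability is a discrepancy argument of the kind used by Laczkovich \cite{La93}.

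\begin{thm}\label{thm:line}
There is a bounded open set $S\subset\R$ with $|\partial S|=0$ which has a Riesz basis of exponentials and is not equidecomposable with an interval, even if non-measurable pieces are allowed.
\end{thm}

\begin{proof}
Let $s_1=1/10$ and choose positive numbers
\[
t_n\le\frac{s_n}{100(n+1)},\qquad s_{n+1}\le\frac{t_n}{100},
\]
with the $t_n$ rationally independent. Let $R_n=(s_n,s_n+s_{n+1})$. For arbitrary measurable $A_n\subset R_n$ put
\[
A=\bigcup A_n,\qquad D=\bigcup(A_n-t_n).
\]

\emph{Step 1: the basis.} Let $\sum c_jz^j$ be the Taylor series of $(2z+1)/(2+z)$. This function has modulus $1$ on the unit circle and equals $1$ at $z=1$, and $c_0=1/2$, $c_1=3/4$. Let $\tau_tf=f(\cdot-t)$ and define
\[
p_n=\sum_{j=0}^{n+1}c_j\tau_{jt_n},\qquad U=\prod_ip_i,\qquad U_n=\prod_{i\ne n}p_i .
\]
The $c_j$ decay exponentially, so the products converge at each frequency, and the moduli of $U$ and $U_n$ are bounded above and below, uniformly in $n$.

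Let $\Sigma$ be the set of all sums $\sum j_it_i$ with $0\le j_i\le i+1$. It is compact and null. Let $\Sigma_n$ be its part where $j_n=0$, and put $Y_n=R_n+\Sigma_n$, a finite union of intervals. Then $U_n$ maps $L^2(R_n)$ into $L^2(Y_n)$. The sets
\[
Y_n+jt_n,\qquad n\ge1,\quad-1\le j\le n+1,
\]
are pairwise disjoint. Indeed, let $G_n$ be the set of sums over $i<n$ only. Its points are at least $50s_n$ apart. The set $Y_n+jt_n$ lies in $G_n+s_n+jt_n+(0,2s_{n+1})$, while the sets with a larger index lie in $G_n+(0,s_n/2)$.

Put $Y=\bigcup Y_n$. For $f\in L^2(A_n)$ and $g\in L^2(A_m-t_m)$ the disjointness gives
\[
\one_YUf=c_0U_nf\in L^2(Y_n),\qquad\one_YUg=c_1U_m\tau_{t_m}g\in L^2(Y_m).
\]
Thus $\one_DU^*\one_YU:L^2(A)\to L^2(D)$ is the direct sum of the operators $c_0c_1\tau_{-t_n}\one_{A_n}U_n^*U_n$, which are uniformly invertible. It follows that the row $(1,\,U^*\one_YU)$ maps $L^2(\T\setminus D)\oplus L^2(A)$ isomorphically onto $L^2(\T)$. By Lemmas \ref{lem:far} and \ref{lem:lin} there is a set $S$ with a Riesz basis of exponentials, made of integer translates of $Q\setminus D$, $A$, $Y$, $Q\setminus Y$ and $Q$, such that
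\begin{equation}\label{eq:period}
\sum_{k\in\Z}\one_S(x+k)=|S|+\varphi(x),\qquad\varphi=\one_A-\one_D,\qquad|S|\in\Z .
\end{equation}
The set $Y$ has null boundary, since its intervals accumulate only on $\Sigma$. If $A$ has null boundary, then so does $S$, and we may replace $S$ by its interior.

\emph{Step 2: the choice of $A$.} We define increasing open sets $A^{(i)}$ and decreasing open sets $B^{(i)}$ of undecided points, starting with $A^{(0)}=\emptyset$ and $B^{(0)}=\bigcup R_n$. At stage $i\ge1$ let
\[
\beta_i=\min_{n\le i}|B^{(i-1)}\cap R_n|,\qquad\ell_i=\lceil i/\beta_i\rceil,\qquad M_i=2\ell_i^{\,i}.
\]
Let $E_i$ consist of $0$, of the boundary points of $R_m$, $A^{(i-1)}\cap R_m$ and $B^{(i-1)}\cap R_m$, and of the translates of these points by $-t_m$, for all $m$. This is a countable compact set. Choose $\rho_i>0$ so that its $2\rho_i$-neighbourhood has measure less than $\beta_i/M_i$. For $i>1$ require also $\rho_i<\rho_{i-1}/2$ and $\rho_i<1/(4N_{i-1})$.

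Next divide $\T$ into $N_i$ equal arcs, and give each arc one of the colours \emph{in}, \emph{out}, \emph{wait}, so that the following hold.
\begin{enumerate}
\item[(i)] For $n\le i$, the colour \emph{wait} occupies between a quarter and a half of $B^{(i-1)}\cap R_n$.
\item[(ii)] Suppose that at most $M_i$ points are assigned colours, with equal colours for points closer than $4/N_i$. Then there is an $h$ with $|h|<\rho_i$ such that, after translation by $h$, the $1/N_i$-neighbourhood of each point has its assigned colour.
\end{enumerate}
A random colouring does this when $N_i$ is large. Property (i) follows from the law of large numbers. In (ii) we prescribe the colours of at most $3M_i$ arcs, so there are at most $(4N_i)^{3M_i}$ prescriptions. Each has at least $cN_i$ disjoint translates by permitted multiples of $1/N_i$, and so fails with probability at most $e^{-c'N_i}$. Here $c,c'>0$ do not depend on $N_i$.

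Inside $R_1\cup\dots\cup R_i$, we get $A^{(i)}$ by adding to $A^{(i-1)}$ the part of $B^{(i-1)}$ coloured \emph{in}, and we let $B^{(i)}$ be the part coloured \emph{wait}, taking interiors. Nothing changes in the other $R_n$. Let $A=\bigcup A^{(i)}$. Its boundary lies in $\bigcup E_i\cup\bigcap B^{(i)}$, which is null by (i).

\emph{Step 3: there is no equidecomposition.} Suppose that $S$ is equidecomposable with an interval $I$, by translations $\gamma_1,\dots,\gamma_k$. Then the periodisation of $\one_S-\one_I$ equals $\sum(g_j-\tau_{\gamma_j}g_j)$ a.e., with bounded functions $g_j$. Its sum over the $\ell^k$ points $x+w$, where $w=\sum n_j\gamma_j$ and $0\le n_j<\ell$, telescopes and is $O(\ell^{k-1})$. Integrating in $x$ gives $|I|=|S|$. So by \eqref{eq:period} the periodisation is $\varphi$, and for every $\ell$,
\begin{equation}\label{eq:disc}
\Big|\sum_w\varphi(x+w)\Big|\le C\ell^{k-1}\qquad\text{for a.e. }x .
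\end{equation}

Fix $n$ such that $t_n$ is not in the group generated by $1,\gamma_1,\dots,\gamma_k$. Let $i\ge\max(n,k)$ and $\ell=\ell_i$. By averaging, there is an $x$ such that all the points $x+w$ are at distance at least $2\rho_i$ from $E_i$, and at least $\beta_i\ell^k/2$ of them, counted with multiplicity, lie in $B^{(i-1)}\cap R_n$. Let $P$ consist of the points $x+w$ which lie in $B^{(i-1)}$ and of the points $x+w+t_m$ which lie in $B^{(i-1)}\cap R_m$, for any $m$. Then $|P|\le M_i$. For $|h|<2\rho_i$, the sum $\sum_w\varphi(x+h+w)$ depends only on which points of $P+h$ belong to $A$.

Every possibility occurs for a whole interval of such $h$. To see this, take $i'\ge i$ so large that $P\subset R_1\cup\dots\cup R_{i'}$ and $P$ is $4/N_{i'}$-separated. Translate $P$ successively by means of (ii), assigning \emph{wait} to all its points at stages $i,\dots,i'-1$, and \emph{in} or \emph{out}, as we please, at stage $i'$. The translations made after stage $j$ add up to less than $1/(2N_j)$, so they preserve what was achieved at stage $j$.

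Now compare two possibilities. In the first, no point of $P$ goes to $A$. In the second, exactly the points $x+w\in B^{(i-1)}\cap R_n$ do. By the choice of $n$, none of these has the form $x+w'+t_n$, so the terms $\one_D(x+h+w)$ are the same in both cases. Hence the two sums differ by at least $\beta_i\ell^k/2\ge i\ell^{k-1}/2$. For large $i$ this contradicts \eqref{eq:disc}.
\end{proof}

We now come to the main result.

\begin{thm}\label{thm:main}
For every $d\ge4$ there is a bounded nowhere dense set $S\subset\R^d$ of positive measure such that $L^2(S)$ has a Riesz basis of exponentials.
\end{thm}

The proof has two parts. In the first we find a Cantor set $K$ such that several copies of $L^2(K\times\T^2)$ are isomorphic, over $\cA_3$, to several copies of $L^2(\T^3)$. This is not yet enough, because the cells added by Lemma \ref{lem:lin} fill whole cubes. In the second part a fourth variable is used to make dense holes in all these cells, and the Cantor set compensates for what was removed.

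The first part takes four auxiliary claims. Fix an irrational number $\alpha$. A \emph{shear} of $\T^d$ in the direction $e_i$ is a map $\sigma(x)=x+\alpha N(x)e_i$, where $N$ is a Borel integer valued function which does not depend on $x_i$. We stress that $N$ may be unbounded.

\begin{claim}\label{cl:shear}
Suppose that
\begin{equation}\label{eq:cob}
\one_X-\one_{X'}=\sum_j(g_j\circ\sigma_j-g_j)\qquad\text{a.e.},
\end{equation}
with finitely many shears $\sigma_j$ and bounded measurable integer valued $g_j$. Then $\one_X\approx\one_{X'}$.
\end{claim}

\begin{proof}
Given a shear $\sigma$, let $U$ be the multiplier $e(\alpha k_i^2/2)$ and let $w=e(N(x)x_i)$. Testing on exponentials in the variable $x_i$ gives
\[
U^*wUf=e(Nx_i-\alpha N^2/2)\,f\circ\sigma^{-1}.
\]
Hence $\one_Y\sim\one_{\sigma^{-1}Y}$ for every measurable $Y$.

By adding constants we may assume that $g_j\ge0$. Let $Y_{jr}=\{g_j\ge r\}$ for $1\le r\le\sup g_j$, and let $p=\bigoplus\one_{Y_{jr}}$. Then \eqref{eq:cob} reads $\one_X+\sum\one_{Y_{jr}}=\one_{X'}+\sum\one_{\sigma_j^{-1}Y_{jr}}$, and so $\one_X\oplus p\sim\one_{X'}\oplus p$. Now add $1-p$ to both sides.
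\end{proof}

In the next claim, shears imitate the action of $SL_2(\Z)$. The use of property (T) in such problems goes back to the Banach--Ruziewicz problem; see \cite{GMP} for its application to equidecompositions, and \cite{MU} for the use of flows.

\begin{claim}\label{cl:jordan}
Let $d\ge2$ and let $X,X'\subset\T^d$ be Jordan measurable sets of equal measure. Then \eqref{eq:cob} holds with $d$ shears in each coordinate direction. For countably many pairs $(X,X')$, the functions $g_j$ can be chosen with a common bound.
\end{claim}

\begin{proof}
In this proof $\tau_i(x)=x+\alpha e_i$, and $\lambda_{ij}(x)=x+x_je_i$ for $i\ne j$.

\emph{Step 1.} We show that every real measure $\mu$ on $\T^d$ of total mass zero satisfies
\begin{equation}\label{eq:gap}
\|\mu\|\le C\Big(\sum_i\|\tau_i\mu-\mu\|+\sum_{i\ne j}\|\lambda_{ij}\mu-\mu\|\Big)
\end{equation}
in total variation. Suppose that $\|\mu\|=2$ and that the sum in brackets is very small. Then the same sum is very small for each of the probability measures $\nu=\mu^\pm$. For fixed $i\ne j$, the maps $\tau_i,\tau_j,\lambda_{ij},\lambda_{ji}$ generate an action of $SL_2(\Z)\ltimes\Z^2$. Let $\rho$ be a convex combination, with positive weights, of all the images of $\nu$. The group has its usual unitary representation $\pi$ on $L^2(\rho)$, and the vector $\xi=(d\nu/d\rho)^{1/2}$ satisfies
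\[
\|\pi(\gamma)\xi-\xi\|^2\le\|\gamma\nu-\nu\|\le2\|\pi(\gamma)\xi-\xi\| .
\]
By relative property (T), used for all $i\ne j$, translations by elements of $\alpha\Z^d$ change $\nu$ by at most $1/2$ in norm. By weak continuity the same holds for all translations, and averaging gives $\|\nu-\Leb\|\le1/2$. Thus $\|\mu\|\le1$, a contradiction.

For an open arc $J\subset\T$, let $\Delta_J(\mu)$ be the sum in \eqref{eq:gap}, but with the variation of $\lambda_{ij}\mu-\mu$ taken only over the strip $\{x_j\in J\}$. Finitely many images of this strip under powers of $\tau_j$ cover $\T^d$, and $\tau_j^r\lambda_{ij}=\lambda_{ij}\tau_i^{-r}\tau_j^r$. So the full sum is at most a constant times $\Delta_J(\mu)$. We conclude that there is a $C_J\ge1$ such that for every finite positive measure $\nu$,
\begin{equation}\label{eq:local}
\big\|\nu-\|\nu\|\Leb\big\|\le C_J\Delta_J(\nu).
\end{equation}

\emph{Step 2.} Let $\cR$ be the Banach lattice of real Riemann integrable functions on $\T^d$, with the supremum norm. For $s:\T\to\alpha\Z$ let $\sigma_{ij}(x)=x+s(x_j)e_i$. Let $f\in\cR$ have mean zero, and let $\delta>0$. We show that there are a step function $s$ vanishing outside $J$, and functions $g_\gamma\in\cR$, such that
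\begin{equation}\label{eq:approx}
\|g_\gamma\|\le C_J\|f\|,\qquad\Big\|f-\sum_\gamma(g_\gamma\circ\gamma-g_\gamma)\Big\|<\delta ,
\end{equation}
where $\gamma$ runs over the $\tau_i$ and the $\sigma_{ij}$.

Take such step functions $s_n$ with $s_n(y)\to y$ modulo $1$, uniformly on $J$. If \eqref{eq:approx} is impossible for each of them, then the Hahn--Banach theorem gives $\mu_n\in\cR^*$ of norm $1$ with
\begin{equation}\label{eq:HB}
\mu_n(f)\ge\delta+C_J\|f\|\,\Delta_n(\mu_n),\qquad\Delta_n(\mu)=\sum_\gamma\|\gamma\mu-\mu\|_{\cR^*},
\end{equation}
the shears being those defined by $s_n$. The norm of $\cR^*$ is additive on positive elements, and $|a-b|=|a^+-b^+|+|a^--b^-|$ in any vector lattice. Hence $\Delta_n(\mu_n)=\Delta_n(\mu_n^+)+\Delta_n(\mu_n^-)$.

Along a subsequence, the restrictions of $\mu_n^\pm$ to continuous functions converge weakly to measures $\nu^\pm$ with $\|\nu^+\|+\|\nu^-\|=1$. If $g$ is continuous and supported in the strip $\{x_j\in J\}$, then $g\circ\sigma_{ij}\to g\circ\lambda_{ij}$ uniformly as $n\to\infty$. Therefore $\Delta_J(\nu^\pm)\le\liminf\Delta_n(\mu_n^\pm)$. Choose continuous $f_1\le f\le f_2$, bounded by $\|f\|$, whose integrals are at most $\delta/2$ in modulus. By \eqref{eq:local},
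\[
\limsup\mu_n(f)\le\nu^+(f_2)-\nu^-(f_1)\le\frac\delta2+C_J\|f\|\liminf\Delta_n(\mu_n),
\]
which contradicts \eqref{eq:HB}. Note that $\sigma_{ij}$ preserves its strip and is the identity outside it, so the corresponding $g_\gamma$ may be taken to vanish outside the strip.

\emph{Step 3.} Fix disjoint arcs $J_1,J_2,\dots$. Apply Step 2 to $f=\one_X-\one_{X'}$ and $J_1$, then to the remainder and $J_2$, and so on. For $m\ge2$, make the remainder which is treated on $J_m$ smaller than $2^{-m}/C_{J_m}$. Let $s$ be the function which agrees on each $J_m$ with the step function found there, and vanishes elsewhere. Summing over $m$ we get
\[
f=\sum_\gamma(g_\gamma\circ\gamma-g_\gamma),\qquad\|g_\gamma\|\le C_{J_1}+1,
\]
with $d^2$ shears $\gamma$ and real measurable $g_\gamma$.

Join each $x$ to the points $\gamma x$. This defines a graphing of bounded degree. Its components are the orbits of $\alpha\Z^d$, so it is hyperfinite. Each component contains the grid $\Z^d$ as a spanning subgraph, so it is one-ended. Sending the amount $g_\gamma(\gamma x)$ from $x$ to $\gamma x$ defines a bounded $f$-flow. The theorem of Bowen, Kun and Sabok replaces it by a bounded integer valued one. Assigning each edge to one of the shears which produce it, we get \eqref{eq:cob}. The bound on the real flow does not depend on $X$ and $X'$. So for countably many pairs we may apply the same theorem once, to the disjoint union of the graphings.
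\end{proof}

From now on the points of $\T^3$ are denoted by $(x,y,z)$, and the frequencies by $(k,m,l)$.

\begin{claim}\label{cl:symbol}
Let $a_1,a_2,\dots$ be unimodular multipliers in the variable $y$, and let $n(x)$ be a measurable function with values in $\{1,2,\dots\}$. The operator which acts as $a_{n(x)}$ for each $x$ belongs to $\cA_3$.
\end{claim}

\begin{proof}
Let $L$ be a large integer. By \eqref{eq:lac}, for every $m$ there is a $\delta(m)\in\R$ with $|e(L^n\delta(m))-a_n(m)|\le4\pi/L$ for all $n$. Let $U$ be the multiplier $e(\delta(m)l)$, and let $w=e(L^{n(x)}z)$. For each $x$, the operator $\overline wUwU^*$ acts as the multiplier $e(L^{n(x)}\delta(m))$. Let $L\to\infty$.
\end{proof}

\begin{claim}\label{cl:cantor}
There is a closed nowhere dense set $K\subset\T$ such that $E=K\times\T^2$ satisfies $\one_E^{\oplus n}\sim1^{\oplus n'}$ over $\cA_3$ for some $n,n'\ge1$.
\end{claim}

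\begin{proof}
Let $O=\bigcup O_j$, where the $O_j$ are open arcs of length $c4^{-j}$ whose centres are dense in $\T$. Choose $c$ so that $|O|=1/M$ with $M=200$. Put $K=\T\setminus O$, and let $p$ be the indicator of $O\times\T^2$. Our first aim is to show that $p^{\oplus M}\approx1$.

For a $2$-adic integer $m$ with binary digits $m_0,m_1,\dots$ let $t(m)=\sum m_i4^{-i-1}$. Let $\Sigma$ be the range of $t$, and let $\nu$ be the image of Haar measure. For every arc $I$,
\begin{equation}\label{eq:half}
|I+\Sigma|\le C|I|^{1/2},\qquad\nu(I)\le C|I|^{1/2}.
\end{equation}
Let $U$ be the multiplier $e(-kt(m))$. It translates the $m$th Fourier coefficient in $y$ by $t(m)$ in the variable $x$. So for each $x$ the operator $UpU^*$ acts as the projection on the frequencies $m$ which belong to
\[
H_x=\{m:x-t(m)\in O\}.
\]
By \eqref{eq:half} and the Borel--Cantelli lemma, almost every $x$ lies in finitely many of the sets $O_j+\Sigma$, and in none of the sets $\partial O_j+\Sigma$. For such $x$ the set $H_x$ is open and closed in the $2$-adic integers. Thus it is a union of residue classes modulo some $q(x)=2^{n(x)}$, and we take the least $n(x)\ge1$. Its density is
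\[
h(x)=\nu(x-O).
\]
The point of the construction is that $h$ is \emph{continuous}. Indeed, by \eqref{eq:half} it is the uniform limit of the continuous functions $\nu(x-\bigcup_{j\le J}O_j)$. Also $\int h=1/M$.

We now return from frequencies to sets. For even $q$, let $F_q$ be the Fourier transform on the cosets of $\frac1q\Z$ in $\T$:
\[
F_qf\Big(y+\frac rq\Big)=\frac1{\sqrt q}\sum_{j=0}^{q-1}e\Big(-\frac{jr}q\Big)f\Big(y+\frac jq\Big),\qquad0\le y<\frac1q .
\]
This unitary operator maps the functions with frequencies $m\equiv r\pmod q$ onto $L^2([\frac rq,\frac{r+1}q))$. The identity $-2jr=(r-j)^2-j^2-r^2$ gives Bluestein's factorisation $F_q=\overline\chi_qa_q\overline\chi_q$, where
\[
\chi_q(y)=e\Big(\frac{\lfloor qy\rfloor^2}{2q}\Big),\qquad a_qf(y)=\frac1{\sqrt q}\sum_{j=0}^{q-1}e\Big(\frac{j^2}{2q}\Big)f\Big(y-\frac jq\Big).
\]
Here $a_q$ is unitary and commutes with translations, so it is a unimodular multiplier. By Claim \ref{cl:symbol}, the operator $F$ which acts as $F_{q(x)}$ for each $x$ belongs to $\cA_3$. We have
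\[
FUpU^*F^*=\one_Y,\qquad Y=\{(x,y,z):\lfloor q(x)y\rfloor\in H_x\}.
\]

Each section $Y_x\subset\T^2$ is a finite union of rectangles, of total measure $h(x)$, and only countably many different sections occur. Apply Claim \ref{cl:jordan} in dimension two to the pairs $(Y_x,\,[0,h(x))\times\T)$. As $x$ varies, the resulting shears combine into four shears of $\T^3$, and the $g_j$ combine into bounded measurable functions on $\T^3$. By Claim \ref{cl:shear},
\[
\one_Y\approx\one_{\{y<h(x)\}} .
\]
Since $h$ is continuous, the set $\{y<h(x)\}$ is Jordan measurable. Claims \ref{cl:shear} and \ref{cl:jordan}, now in dimension three, give $\one_{\{y<h(x)\}}\approx\one_{\{y<1/M\}}$. The torus is the disjoint union of $M$ translates of the last set, so $p^{\oplus M}\approx1$. Adding $\one_E^{\oplus M}$ to both sides, we find an $N\ge1$ such that
\begin{equation}\label{eq:stable}
a\oplus1^{\oplus N}\sim b\oplus1^{\oplus N},\qquad a=\one_E^{\oplus M},\quad b=1^{\oplus(M-1)} .
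\end{equation}

It remains to remove $1^{\oplus N}$, which we do by a standard argument from $K$-theory. Lemma \ref{lem:KS} with $r=2$ gives a unimodular multiplier $V$ in the variable $x$ with $\|pVp\|\le12/\sqrt M<1$. Then $\|p+VpV^*\|\le1+\|pVp\|<2$. So for the row $T=(\one_E,V\one_E)$ the operator $TT^*=2-p-VpV^*$ is invertible. The row $(TT^*)^{-1/2}T$ shows that $1$ is equivalent to a subprojection of $\one_E^{\oplus2}$. Consequently $1^{\oplus N}$ is equivalent to a direct summand of $a^{\oplus N}$, and obviously to one of $b^{\oplus N}$. By \eqref{eq:stable},
\[
a\oplus a^{\oplus N}\sim b\oplus a^{\oplus N},\qquad a\oplus b^{\oplus N}\sim b\oplus b^{\oplus N}.
\]
Using each relation $N$ times we get $a^{\oplus2N}\sim a^{\oplus N}\oplus b^{\oplus N}\sim b^{\oplus2N}$.
\end{proof}

We can now carry out the second part.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking products with a cube, it suffices to treat $d=4$. By Claim \ref{cl:cantor} and Lemma \ref{lem:lin}(b) there are sets $H_1,\dots,H_p\subset\T^3$, an isomorphism
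\[
Z:\cH=\bigoplus L^2(H_i)\to L^2(\T^3)^R,\qquad R=Mn',
\]
given by unimodular multipliers, and matrices of multipliers $\Theta,\Gamma$, such that
\[
W=\Theta Z^{-1}\Gamma:L^2(E)^n\to L^2(\T^3)^{n'}
\]
is an isomorphism. (The integer $M$ is not the one used in Claim \ref{cl:cantor}.) We may assume that the entries of $\Gamma$ are at most $1/2$ in modulus. For $1\le j\le M$ let $\iota_j$ embed $L^2(\T^3)^{n'}$ as the $j$th block of $L^2(\T^3)^R$.

We deform these matrices with a parameter $\omega$ on the unit circle. Let $P(\omega)=\sum_{j=1}^M\omega^j\iota_j\Theta$. For a small $\varepsilon>0$ define $Z(\omega)$ entrywise, at each frequency, by
\[
Z_{ri}(\omega)=Z_{ri}\exp\Big(\varepsilon\big(\overline{Z_{ri}}P_{ri}(\omega)-Z_{ri}\overline{P_{ri}(\omega)}\big)\Big).
\]
The exponent is purely imaginary, so these entries are unimodular. Moreover,
\[
Z(\omega)=Z+\varepsilon\big(P(\omega)+P^-(\omega)\big)+O(\varepsilon^2),
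\]
where $P^-$ contains only the powers $\omega^{-1},\dots,\omega^{-M}$. Next, let $\Gamma_j(\omega)$ be obtained from $\Gamma$ by replacing each entry $\gamma$ with
\[
\omega^{-j}\,\frac{\gamma+\omega^{3M}}{1+\overline\gamma\omega^{3M}} .
\]
These entries are unimodular too, and $\Gamma_j(\omega)-\omega^{-j}\Gamma$ contains only powers $\omega^s$ with $s\ge2M$. Let $\Gamma(\omega)=(\Gamma_1(\omega),\dots,\Gamma_M(\omega))$ act on $\cG=L^2(E)^{nM}$.

For small $\varepsilon$ all the $Z(\omega)$ are isomorphisms, and
\[
Z(\omega)^{-1}=Z^{-1}-\varepsilon Z^{-1}\big(P(\omega)+P^-(\omega)\big)Z^{-1}+O(\varepsilon^2).
\]
Expand the smooth function $Z(\omega)^{-1}\Gamma(\omega):\cG\to\cH$ in a Fourier series $\sum\Phi_s\omega^s$, so that $\sum\|\Phi_s\|<\infty$. Up to $O(\varepsilon^2)$, the only constant term in $Z(\omega)^{-1}\Gamma_j(\omega)$ comes from pairing $\omega^j\iota_j\Theta$ with $\omega^{-j}\Gamma$, and it equals $-\varepsilon Z^{-1}\iota_jW$. Thus
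\[
\Phi_0=-\varepsilon Z^{-1}(W\oplus\dots\oplus W)+O(\varepsilon^2).
\]
We fix $\varepsilon$ so small that $\Phi_0$ is an isomorphism of $\cG$ onto $\cH$.

Now choose $r$ large, and then a dense open set $B\subset\T$ of small measure, so that
\[
\sum_{|s|\ge r}\|\Phi_s\|+3r^2|B|^{1/2}\sum_s\|\Phi_s\|<\|\Phi_0^{-1}\|^{-1}.
\]
Let $V$ be the multiplier of Lemma \ref{lem:KS}, acting in the fourth variable. Substituting its values for $\omega$, we get matrices $\mathbf Z$ and $\mathbf\Gamma$ of unimodular multipliers on $\T^4$. The first is an isomorphism of $\cH\otimes L^2(\T)$ onto $L^2(\T^4)^R$, and $\mathbf Z^{-1}\mathbf\Gamma=\sum\Phi_s\otimes V^s$. Consider the map
\begin{equation}\label{eq:final}
(v,g)\mapsto\mathbf Zv+\mathbf\Gamma g,\qquad v\in\cH\otimes L^2(\T\setminus B),\quad g\in\cG\otimes L^2(B).
\end{equation}
After multiplication by $\mathbf Z^{-1}$ it becomes block triangular. One diagonal block is the identity. The other is
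\[
\Phi_0\otimes1+\sum_{s\ne0}\Phi_s\otimes\one_BV^s\one_B:\ \cG\otimes L^2(B)\to\cH\otimes L^2(B),
\]
which is an isomorphism by the choice of $r$ and $B$. So \eqref{eq:final} is an isomorphism onto $L^2(\T^4)^R$.

This means that the sets $H_i\times(\T\setminus B)$, together with $nM$ copies of $K\times\T^2\times B$, form an admissible list. All of them are nowhere dense, because $\T\setminus B$ and $K$ are. Lemma \ref{lem:far} gives a finite union of their translates which has a Riesz basis of exponentials.
\end{proof}

Our last result is a by-product of the first two claims. It applies in particular to the disk and to the triangle, which have no basis on their own.

\begin{thm}\label{thm:tile}
Let $d\ge2$ and let $S\subset\R^d$ be a Jordan measurable set of positive measure. There is a bounded measurable set $T$, disjoint from $S$, which tiles $\R^d$ along a lattice, and such that $L^2(S\cup T)$ has a Riesz basis of exponentials.
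\end{thm}

\begin{proof}
After a dilation and a translation, $S\subset Q$ and $|S|=1/M$ for an integer $M\ge2$. Let $I=[0,1/M)\times[0,1)^{d-1}$. Claims \ref{cl:shear} and \ref{cl:jordan} give $\one_S\approx\one_I$, and so
\[
\one_S\oplus\one_{Q\setminus I}\oplus1^{\oplus N}\sim1^{\oplus(N+1)}
\]
for some $N$. By Lemma \ref{lem:lin}(a), the sets $S$ and $Q\setminus I$, together with the cells of some $R$ partitions of $Q$, form an admissible list.

The box $[1/M,R+1)\times[0,1)^{d-1}$ consists of $Q\setminus I$ and of $R$ unit cubes. Cut these cubes along the $R$ partitions. The box tiles along the lattice $(R+1-1/M)\Z\times\Z^{d-1}$, which contains the integer vector $v=(M(R+1)-1)e_1$. Moving the pieces by arbitrary multiples of $v$ therefore produces another tile $T$. Choose the multiples so that the positions of the pieces, relative to $Q$, form an $L$-lacunary sequence with $L$ large, and place $S$ at a further term of this sequence. Lemma \ref{lem:far} gives a Riesz basis for the union. Finally, translate the union so that $S$ returns to its place.
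\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, \emph{The uniform Gardner conjecture and rounding Borel flows}. arXiv:2212.03785.

\bibitem{CZ} M.-L. Chen and J. Zheng, \emph{Exponential Riesz bases on convex bodies and cylinders}. arXiv:2612.33279.

\bibitem{DL22} A. Debernardi and N. Lev, \emph{Riesz bases of exponentials for convex polytopes with symmetric faces}. J. Eur. Math. Soc. 24 (2022).

\bibitem{F74} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}. J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}. J. Eur. Math. Soc. 24 (2022).

\bibitem{GL14} S. Grepstad and N. Lev, \emph{Multi-tiling and Riesz bases}. Adv. Math. 252 (2014).

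\bibitem{GL18} S. Grepstad and N. Lev, \emph{Riesz bases, Meyer's quasicrystals, and bounded remainder sets}. Trans. Amer. Math. Soc. 370 (2018).

\bibitem{K15} M. N. Kolountzakis, \emph{Multiple lattice tiles and Riesz bases of exponentials}. Proc. Amer. Math. Soc. 143 (2015).

\bibitem{KN15} G. Kozma and S. Nitzan, \emph{Combining Riesz bases}. Invent. Math. 199 (2015).

\bibitem{KN16} G. Kozma and S. Nitzan, \emph{Combining Riesz bases in $\R^d$}. Rev. Mat. Iberoam. 32 (2016).

\bibitem{KNO} G. Kozma, S. Nitzan and A. Olevski\u\i, \emph{A set with no Riesz basis of exponentials}. Rev. Mat. Iberoam. 39 (2023), 2007--2016.

\bibitem{La93} M. Laczkovich, \emph{Decomposition of sets of small or large boundary}. Mathematika 40 (1993).

\bibitem{Lee} D. G. Lee, \emph{Countable unions of intervals without Riesz spectra}. arXiv:2610.40400.

\bibitem{LL21} N. Lev and B. Liu, \emph{Spectrality of polytopes and equidecomposability by translations}. Int. Math. Res. Not. (2021).

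\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem}. Ann. of Math. 182 (2015).

\bibitem{MU} A. S. Marks and S. T. Unger, \emph{Borel circle squaring}. Ann. of Math. 186 (2017).

\bibitem{NOU} S. Nitzan, A. Olevski\u\i{} and A. Ulanovskii, \emph{Exponential frames on unbounded sets}. Proc. Amer. Math. Soc. 144 (2016).

\bibitem{OC} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}. arXiv:2609.18426.

\bibitem{W} Z. Wan, \emph{Sets with no Riesz bases of exponentials}. arXiv:2609.16674.

\end{thebibliography}

\end{document}
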